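# Mirror bodies of unit volume can be almost invisible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Plakhov asked whether mirror bodies of fixed volume can have arbitrarily small visibility index, for instance arbitrarily small Newtonian resistance averaged over all directions. We prove that they can, in every dimension and for every such index. We also compute the exact optimum for hiding a ball inside a sufficiently large concentric ball. Both results follow from a characterization of all limits of scattering maps of mirror bodies containing a given obstacle.

## 1. Introduction

Fix $d\ge2$. Let $S$ be the unit sphere, $B_R$ the closed ball of radius $R$ about $0$, and $\lambda=dx\,dv$ the Liouville measure on $\mathbb R^d\times S$. Oriented lines are pairs $\ell=(v,p)$ with $v\in S$ and $p\perp v$. They carry the measure $\mu=dv\,dp$ and the distance $|v-v'|+|p-p'|$.

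A *body* is a compact domain with smooth boundary, possibly disconnected. The billiard outside a body $Q$ sends almost every incoming line $\ell$ to an outgoing line $T_Q\ell$, and $T_Q$ preserves $\mu$. Let $\alpha(\ell)$ be the angle between the two directions. The *visibility index* [P17] is
$$V_f(Q)=\int f(\alpha)\,d\mu,\qquad f\ge0,\quad f(0)=0.$$
For $f=1-\cos\alpha$ it is the mean resistance of $Q$ in Newton's model.

### Previous results

No body is perfectly invisible [PR11]. Plakhov [P17, Remark 1] asked whether $\inf_{|Q|=1}V_f(Q)=0$, at least for some special $f$.

Normalize volume and mean resistance so that both equal $1$ for the unit ball. Let $I(a)$ be the infimum of the mean resistance of bodies of volume $a$ in that ball. The best known bounds for small $a$, given by Plakhov and Roshchina [PR25], are
$$c_d\,a^2\le I(a)\le m_d\,a^{(d-1)/d},\qquad m_2=0.9878\ldots,\quad m_3=0.9694\ldots$$
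The upper bound comes from a roughened ball [P09]. So in $\mathbb R^3$ the best known body of given volume beats the ball by about 3%.

The question is posed again in [PR25]. In June 2026, Karasev, Petrunin and Plakhov [KPP] wrote that "it is not even known whether the infimum is positive". Burdzy and Kulczycki [BK] constructed an almost invisible planar set with a large shadow, but it has zero area.

### New results

**Theorem A.** For every $\varepsilon>0$ there is $R$ such that, for every $\delta>0$, some body $Q\subset B_R$ of volume $1$ satisfies
$$\mu\{\ell:\operatorname{dist}(T_Q\ell,\ell)>\delta\}<\varepsilon .$$
Hence $\inf_{|Q|=1}V_f(Q)=0$ for every bounded Borel $f$ that is continuous at $0$. For $d\ge3$, $Q$ can be taken diffeomorphic to a ball.

In the plane, disconnected bodies are necessary: among connected ones, the rough disc minimizes the mean resistance [P06].

**Theorem B.** Let $0<r<R$ and $\kappa=(r/R)^{d-1}$. Let $M$ be the measure of the lines meeting $B_R$, and put
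$$\alpha_0=\kappa\int_0^\pi\sin^{d-1}\varphi\,d\varphi .$$
Let $f$ be continuous and nondecreasing, with a supporting line from below at $\alpha_0$. Then every body with $B_r\subset Q\subset B_R$ satisfies $V_f(Q)\ge Mf(\alpha_0)$. If $\kappa\le\frac12$ and $(d-2)\tan^2\alpha_0\le1$, then
$$\inf_{B_r\subset Q\subset B_R}V_f(Q)=Mf(\alpha_0).$$

For $d=2,3$ the second condition follows from the first. The function $1-\cos\alpha$ has a supporting line at every $\alpha_0\le\pi/4$. So in $\mathbb R^3$, for $R\ge\sqrt2\,r$, the infimum of the mean resistance is exactly
$$4\pi^2R^2\Big(1-\cos\frac{\pi r^2}{2R^2}\Big).$$
In every dimension, any bounded object can be surrounded by mirrors so that the total mean resistance is arbitrarily small. The proof also gives $I(a)\le C_d\,a^{2(d-1)/d}$, which doubles the known exponent. We do not determine the exact order of $I(a)$.

To state the general result, let $B=B_R$. Let $K\subset\operatorname{int}B$ be a body such that $\Omega=\operatorname{int}B\setminus K$ is connected. For a line meeting $B$, let $\xi^-(\ell)$ and $\xi^+(\ell)$ be its entry and exit points.

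A *plan* is a measure $\Pi$ on pairs $(\ell,\ell')$ of such lines that has both marginals equal to $\mu$ and is invariant under time reversal. Time reversal exchanges the two lines and reverses both. A body $Q\subset B$ has the plan $\Pi_Q=(\mathrm{id},T_Q)_*\mu$.

A *metric* is a continuous family of norms $F(x,\cdot)$, $x\in\overline\Omega$. Let $d_F$ be the distance it induces through Lipschitz curves in $\overline\Omega$, and put $\overline F(x)=\int_SF(x,v)\,dv$.

**Theorem C.** A plan $\Pi$ is a weak limit of plans of bodies $Q_n$ with $K\subset Q_n\subset B$ if and only if
$$\int d_F\big(\xi^-(\ell),\xi^+(\ell')\big)\,d\Pi\le\int_\Omega\overline F\,dx\qquad\text{for every metric }F.\tag{1}$$
In that case one can arrange $|Q_n\setminus K|\to0$. For $d\ge3$ one can take $Q_n$ connected, and diffeomorphic to a ball if $K$ is a disjoint union of balls.

### Method and credits

The starting point is the main idea of [P07]. A reversible reflection law is approximated by a pairing of small sets of directions. Each pair is served by focusing mirrors behind a tiny opening, and copies of this hollow fill the surface. See also [P09, ABS]. Section 3 gives a short proof of this in all dimensions.

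We then use such surfaces as the slats of a thin blind. This produces screens that *transmit* light according to any reversible law. A stack of these screens steers almost all of phase space.

Condition (1) is a continuous analogue of the Iri–Onaga–Kakusho criterion for multicommodity flows [I, OK]. To verify it we use the blow-up of a point from transformation optics [GLU, PSS].

Throughout, the *occupation measure* of a unit-speed curve $\gamma$ is the image of arclength under $s\mapsto(\gamma(s),\gamma'(s))$. For a measure on curves, we integrate these. The *end law* of a measure on curves is the distribution of the pair (initial line, final line). Closeness of end laws is meant in the weak topology.

## 2. Ideal screens

A *mirror* is a smooth compact $(d-1)$-disc that reflects on both sides. A *mirror system* $E$ is a finite disjoint union of mirrors, and $T_E$ is its scattering map.

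A *screen* $\Sigma$ is a finite disjoint union of closed $(d-1)$-dimensional rectangles with a common unit normal $n$. Put $d\nu=|u\cdot n|\,du$ on $S$. On the lines through one rectangle, $d\mu=dx\,d\nu$.

A *rule* is a measurable family $J_x$, $x\in\Sigma$, of $\nu$-preserving involutions of $S$. A ray arriving at $x$ with velocity $-u$ leaves with velocity $J_xu$. The rule is *reflecting* if each $J_x$ preserves the two hemispheres $\pm u\cdot n>0$. A rule on a rectangle $P$ is *realizable* if its scattering map is the limit in measure of maps $T_{E_k}$, where $E_k$ is a mirror system in the $1/k$-neighbourhood of $P$.

We use two standard consequences of Lusin's theorem for measure-preserving maps of a compact set of lines. First, composition is continuous for convergence in measure. Second, weak convergence of the graph measures $(\mathrm{id},T_k)_*\mu$ to the graph measure of a map $T$ implies $T_k\to T$ in measure.

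**Lemma 1.** Suppose a rule $J$ is realizable on each rectangle of $\Sigma$. Then there are mirror systems $E_k$, in neighbourhoods shrinking to $\Sigma$, with the following property. For almost every line whose $J$-trajectory has finitely many vertices, the billiard trajectory outside these neighbourhoods converges edge by edge to the $J$-trajectory.

*Proof.* Take the union of the realizing systems, and let $T_i^k\to T_i$ be their individual scattering maps. For large $k$ the neighbourhoods of the rectangles are disjoint. They are convex, so a ray entering the $i$-th along $\ell$ leaves it along $T_i^k\ell$.

Along a subsequence, $T^k_{i_m}\cdots T^k_{i_1}\ell\to T_{i_m}\cdots T_{i_1}\ell$ for all finite words and almost every $\ell$. For almost every $\ell$, all the limit lines are transversal to the rectangles and miss their relative boundaries. By induction on the vertices, for large $k$ the billiard ray visits the neighbourhoods in the order prescribed by $J$, and its edges converge. ∎

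A *local law* is a symmetric measure $\eta$ on $S\times S$ with marginals $\nu$. It is *reflecting* if it couples each hemisphere to itself. For a cube $P$, regard $dx\otimes\eta(du,du')$ as an end law: the two lines pass through $x\in P$ with directions $-u$ and $u'$. Call $\eta$ *realizable* if this is a limit of the end laws of the rays aimed at $P$, for mirror systems shrinking to $P$. Since the total mass is fixed, it always suffices to control a set of rays of nearly full measure.

**Lemma 2.** If all local laws are realizable, so are all rules on a rectangle. The same holds for reflecting laws and reflecting rules.

*Proof.* Nearly fill the rectangle with small disjoint closed cubes. On each cube, realize the average over $x$ of $(\mathrm{id},J_x)_*\nu$. A line meeting the neighbourhoods of two cubes is nearly parallel to the rectangle, so the measure of the affected rays tends to zero with the neighbourhoods. A diagonal sequence gives weak convergence of the graph measures, and hence convergence in measure. ∎

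## 3. Reflecting screens

**Proposition 3.** Every reflecting local law, and hence every reflecting rule, is realizable.

*Proof.* Let $P\subset H=\{x_d=0\}$, and first consider light from above. Describe a line by its point $x\in H$ and the projection $w\in H$ of its direction. Reflections are symplectic in these coordinates.

*Step 1: two mirrors.* Let $a\ne b$ be unit vectors pointing strictly downward. We construct mirrors through the points $a$ and $b$ for which $0\to a\to b\to0$ is a trajectory. The nearby return map $(x,w)\mapsto(x',w')$ will satisfy
$$x'(0,w)\equiv0,\qquad \partial w'/\partial w\ \text{ and }\ \partial x'/\partial x\ \text{ are orthogonal at the central ray}.\tag{2}$$

Put $l=|b-a|$ and $e=(b-a)/l$. Let $R_1$ and $R_2$ be the hyperplane reflections with $R_1a=e$ and $R_2e=-b$. The first mirror is a quadratic graph through $a$ with normal $e-a$. By the mirror equation, its second fundamental form can be chosen so that the reflected wavefront from $0$ has any prescribed symmetric curvature operator $A$ on $e^\perp$.

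To first order, the ray with initial direction $a+z$, $z\perp a$, then passes $b$ with transversal displacement $WR_1z$, where $W=I+lA$. Choose $W$ positive definite. Then the optical distance $\tau(y)$ from $0$ by way of the first mirror is smooth near $b$, and $\nabla\tau(b)=e$.

The second mirror is the hypersurface $\tau(y)+|y|=l+2$. It is smooth near $b$ because $e+b\neq0$, and it sends all these rays exactly to $0$. Let $P_a:a^\perp\to H$ and $P_b:b^\perp\to H$ be the orthogonal projections. Then
$$\partial w'/\partial w=-XWY,\qquad X=P_bR_2,\quad Y=R_1P_a^{-1}.$$
This map is orthogonal if $W(X^TX)W=(YY^T)^{-1}$. That equation has a unique positive definite solution, which depends smoothly on $(a,b)$. Since $\partial x'/\partial w=0$, symplecticity gives $\partial x'/\partial x=(\partial w'/\partial w)^{-T}$. This proves (2).

*Step 2: pairing directions.* Identify downward directions with the open unit ball $U\subset H$, so that $\nu$ becomes Lebesgue measure. Through $(a,b)=(-u,-u')$, the upper part of $\eta$ becomes a symmetric coupling on $U\times U$. We approximate it by
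$$\sum_j|A_j|\big(\delta_{(a_j,b_j)}+\delta_{(b_j,a_j)}\big),$$
where $A_j$ and $A_j'$ are congruent closed balls centred at $a_j$ and $b_j$, and all the balls are disjoint.

To do so, partition $U$ into small cells $C_i$ and put $\eta_{ik}=\eta(C_i\times C_k)$. In each $C_i$ choose disjoint compact unions of congruent cubes: one of volume slightly less than $\eta_{ik}$ for each $k\ne i$, and two of volume slightly less than $\eta_{ii}/2$. Give partner sets the same number of cubes. Then nearly fill partner cubes with the same pattern of balls. The radii can be made arbitrarily small while $(a_j,b_j)$ stays in a fixed compact subset of $\{a\ne b\}\subset U\times U$.

*Step 3: a hollow.* Fix $\varepsilon>0$, and let $A_j^-$ be $A_j$ shrunk about its centre by the factor $1-\varepsilon$. Take the mirrors of Step 1 for $(a_j,b_j)$, cut down to radial graphs over $A_j$ and $A_j'$. For small radii, (2) and compactness show that rays from $0$ with direction in $A_j^-$ return to $0$ from within the cone over $\operatorname{int}A_j'$, with $\|\partial x'/\partial x\|<1+\varepsilon$. By transversality they meet these two mirrors only at the two intended points.

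The two mirrors and the middle edges lie in a shell $c<|y|<2$ with $c>0$. Dilate the different pairs about $0$ so that their shells are disjoint. The radial edges lie in disjoint cones, so no pair obstructs the rays of another.

For small $\delta$, every ray entering at $|x|<(1-\varepsilon)\delta$ with direction in $A_j^-$ therefore returns through the disc $D=\{|x|\le\delta\}\subset H$ with direction in $-A_j'$. The reversals of these rays serve $A_j'$. Together they are nearly all the rays entering $D$, and they have nearly the required law of directions. For large $L$, the mirrors and the parts of these trajectories below $H$ lie in the convex set
$$Z=\{y:\ -L\le y_d\le0,\ |y_H|\le\delta+L|y_d|\},\qquad Z\cap H=D.$$

*Step 4: filling $P$.* Place disjoint small homothetic copies of $Z$ with their openings in $P$. After finitely many have been placed, any compact subset of the uncovered part of $\operatorname{int}P$ has positive distance from them. A fine lattice of further copies thus covers a fixed fraction of the uncovered area, a fraction that depends only on $Z$. Finitely many rounds cover nearly all of $P$.

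Raise the whole assembly by slightly more than its depth, so that it lies above $H$. Build the assembly for light from below in the same way, below $H$. The controlled rays of either assembly never reach the other. ∎

## 4. From flows to mirrors

A screen $\Sigma$ cuts each transversal oriented line that meets it into *edges*, which are segments and half-lines. So $\mu$ induces a finite measure $m$ on edges. A *route* is a polygonal curve made of finitely many edges, beginning and ending with half-lines. It *bounces* if at each vertex both edges lie on the same side of the rectangle.

A *flow* is a finite, reversal-invariant measure $\mathbf P$ on routes whose occupation measure is at most $\lambda$. Since $d\lambda=dm\,ds$ along edges, this says that the distribution of edges, counted with multiplicity, is at most $m$.

Different routes of a flow may share an edge, which trajectories cannot do. The next lemma removes this difficulty. It is a variant of a theorem of Lorentz and Kellerer; see [GKRS].

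**Lemma 4.** Let $m=k(y,z)\,dy\,dz$ be a finite measure on a product of two nonatomic standard finite measure spaces. Let $\rho_1,\dots,\rho_s\ge0$ have sum at most $1$. Then there are disjoint sets $E_i$ such that $m|_{E_i}$ and $\rho_im$ have the same two marginals.

*Proof.* Add $\rho_0=1-\sum\rho_i$, and identify both factors with intervals. The nonnegative tuples with sum $1$ and the given marginals form a weak* compact convex set. Take an extreme point.

If it does not consist of indicators, then $\rho_i,\rho_j,k\ge c>0$ on a set $G$ of positive measure, for some $i\ne j$. By continuity of translation in $L^1$, for small $h$ there is a set of positive measure and diameter less than $h$ whose four translates by $\{0,h\}^2$ lie in $G$. The alternating sum $\psi$ of their indicators has zero marginals. Adding $\pm c^2\psi/k$ to $\rho_i$ and subtracting it from $\rho_j$ contradicts extremality. ∎

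**Proposition 5.** Let $\mathbf P$ be a flow on $\Sigma$. Assume that its routes bounce, or that all rules are realizable. Then there are mirror systems arbitrarily close to $\Sigma$, each with a set of rays whose end law is arbitrarily close to that of $\mathbf P$. If $\Sigma$ and all the routes keep a fixed positive distance from a compact set $K$, these rays can be taken to avoid $K$.

*Proof.* Adjoin to $\Sigma$ a copy of $S$ at infinity. An edge is then a pair of points of $\Sigma\sqcup S$, and $m$ has a symmetric density. Partition $\Sigma\sqcup S$, up to a null set, into finitely many small cells, each inside one rectangle or one open hemisphere.

The *type* of a route is the sequence $t=(U_0,\dots,U_{q+1})$ of cells that it visits, with $U_0$ and $U_{q+1}$ at infinity. Consecutive cells are different. After discarding a small mass, we may assume that there are finitely many types, closed under reversal.

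Let $m_{t,i}$ be the distribution on $U_i\times U_{i+1}$ of the $i$-th edge under $\frac12\mathbf P$ restricted to type $t$. Write $*$ for reversal. Since $\mathbf P$ is a flow,
$$\sum_{t,i}(m_{t,i}+m_{t,i}^*)\le m.$$
Apply Lemma 4 once for each unordered pair of cells. We obtain sets $E_{t,i}\subset U_i\times U_{i+1}$ such that $m|_{E_{t,i}}$ has the same marginals as $m_{t,i}$, and all the sets $E_{t,i}$ and $E_{t,i}^*$ are pairwise disjoint.

Let $1\le i\le q$. For almost every $x\in U_i$, the directions of the edges of $E^*_{t,i-1}$ leaving $x$ and those of the edges of $E_{t,i}$ leaving $x$ form sets of equal $\nu$-measure. Indeed, both measures equal the density of the $i$-th vertex at $x$.

Let $J_x$ exchange these two sets while preserving $\nu$. To do this measurably in $x$, identify $(S,\nu)$ with an interval and use monotone rearrangement. All the sets at $x$ are disjoint, so we may do this for all $(t,i)$ at once. Put $J_xu=u$ elsewhere.

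The rule $J$ carries $E_{t,i-1}$ onto $E_{t,i}$. So the trajectories starting in $E_{t,0}$ have type $t$ and measure $\frac12\mathbf P(t)$. Together with their reversals, these trajectories have exactly the distribution of types of $\mathbf P$. For small cells, their end law is close to that of $\mathbf P$ and they stay away from $K$.

Whether a route bounces depends only on its type, so $J$ is reflecting if the routes bounce. In either case $J$ is realizable on each rectangle, and Lemma 1 finishes the proof. ∎

## 5. Transmitting screens

**Proposition 6.** Every local law, and hence every rule, is realizable.

*Proof.* Let $\eta$ be a local law for $H=\{x_d=0\}$. Erect the walls $\{x_1\in\mathbb Z,\ |x_d|\le L\}$, and work modulo the horizontal lattice $\mathbb Z^{d-1}$. We construct a bouncing flow on these walls.

*Step 1: forgetting the initial direction.* Send in rays from below, distributed according to $\mu$. At each wall hit, choose the new velocity independently of the past, with density proportional to $|v_1|$, among the upward directions pointing back into the same channel.

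This turns the incoming upward flux $|v_1|\,dv$ at each wall point into the outgoing one. By induction on the number of hits, the occupation measure is at most $\lambda$. The heights gained between hits are independent, identically distributed and positive, so almost every ray reaches every height. Comparing total masses, we see that the rays cross each horizontal plane with distribution exactly $v_d\,dx\,dv$. Let $\sigma$ be this measure on $(H/\mathbb Z^{d-1})\times\{v_d>0\}$, normalized to mass $1$.

As a function of height, $(x_1\bmod1,\,v)$ is a regenerative process, which regenerates at each hit on the left wall of the channel. One crossing gains the height $v_d/|v_1|$, which has a density and a finite mean. A regenerative process whose cycle length has a density and a finite mean converges in total variation to a limit independent of the almost surely finite initial delay [As, §VI.1]. Here that limit is the corresponding marginal of the stationary law $\sigma$.

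The coordinates $x_2,\dots,x_{d-1}$ are uniform and independent of the other variables, by translation invariance. Hence, as $L\to\infty$, the initial direction and the state $s=(x,v)$ on $H$ become independent in total variation.

*Step 2: gluing.* Stop the rays on $H$, and call them *half-routes*. Do the same with rays from above, giving the state $(x,v)$ to a half-route that arrives at $x$ with velocity $-v$. Label each half-route by $u$, the negative of its initial velocity.

Let $\Lambda$ be the resulting measure on all half-routes. Its occupation measure is $\lambda$ restricted to the velocities pointing towards $H$. By Step 1, the distribution of $(u,s)$ under $\Lambda$ dominates $\theta(u,s)\,d\nu\,d\sigma$, where
$$0\le\theta\le1,\qquad \int(1-\theta)\,d\nu\,d\sigma\to0\quad\text{as }L\to\infty .$$
We may take $\theta=0$ unless the line through $s$ hits walls on both sides of $H$.

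Choose $(u,u',s)$ according to the measure
$$\theta(u,s)\,\theta(u',s)\,d\eta(u,u')\,d\sigma(s).$$
Then choose independently two half-routes from $\Lambda$, conditioned on $(u,s)$ and on $(u',s)$. Each of the two has distribution at most $\Lambda$. Join them as follows.

- If they come from opposite sides, follow the first and then the reversal of the second. The curve passes straight through $H$.
- If they come from the same side, they have the same last vertex and the same last segment. Delete that segment from both, and join them at the vertex.

The result is a reversal-invariant measure on bouncing routes. Its occupation measure is at most that of $\Lambda$ plus that of the reversal of $\Lambda$, and this sum is $\lambda$. Its law of $(u,u')$ tends to $\eta$ as $L\to\infty$.

*Step 3: rescaling.* Fix a large $L$ and lift the construction periodically to $\mathbb R^d$. Cut the walls down to the box $[0,N]^{d-1}\times[-L,L]$. Keep the routes whose part in $\{|x_d|\le L\}$ lies in the box and has diameter at most $\sqrt N$. Among the routes with $x\in[0,N]^{d-1}$, the discarded proportion tends to zero as $N\to\infty$.

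After scaling by $1/N$, we have a bouncing flow on a screen close to the unit cube in $H$, with end law close to $dx\otimes\eta$. Now apply Proposition 5. ∎

Proposition 5 therefore applies to every flow.

## 6. Proof of Theorem C

**Necessity.** Let $K\subset Q\subset B$. By Liouville's theorem, the parts of the incoming trajectories inside $B$ have occupation measure at most $\lambda|_{\Omega\times S}$. Their total $F$-length is thus at most $\int_\Omega\overline F$, which gives (1) for $\Pi_Q$. The integrand in (1) is continuous, so (1) passes to weak limits.

**Sufficiency.** Assume (1). A *connection* follows a line $\ell$ up to $\xi^-(\ell)$, then a polygon in $\overline\Omega$, and then a line $\ell'$ from $\xi^+(\ell')$ onwards.

*Step 1: duality.* Consider sequences of finitely supported, reversal-invariant measures on connections whose end laws tend to $\Pi$. Let $\mathcal C$ be the set of weak limits, on $\overline\Omega\times S$, of the occupation measures of their inner polygons. This set is convex, and it is closed by a diagonal argument. We claim that it contains a measure $o\le\lambda$.

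Let $g>0$ be continuous on $\overline\Omega\times S$ and even in $v$. Extend it $1$-homogeneously in $v$, and let $F\le g$ be its convex envelope in $v$. Then $F$ is a metric.

The infimum of the $g$-lengths of polygons between two points of $\partial B$ equals their $d_F$-distance. To see this, push a nearly $F$-shortest curve into $\Omega$, keeping its ends, and inscribe a fine polygon. By Carathéodory's theorem, each short edge can be replaced by at most $d+1$ segments whose total $g$-length is nearly the $F$-length of that edge.

Now approximate $\Pi$ by finitely supported reversal-invariant measures, and use nearly $g$-shortest polygons. Their lengths are bounded, since $g$ is bounded below. A subsequence gives $o\in\mathcal C$ with
$$o(g)=\int d_F\,d\Pi\le\lambda(F)\le\lambda(g).\tag{3}$$

Suppose that $\mathcal C$ misses the compact convex set $\{0\le o\le\lambda\}$. By the Hahn–Banach theorem there is a continuous $\phi$ with $\inf_{\mathcal C}o(\phi)>\lambda(\phi_+)$. Let $g$ be the even part of $\phi_+$ plus a small positive constant. This $g$ contradicts (3), and the claim follows.

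The occupation measures of the outer half-lines converge vaguely to a measure at most $\lambda$ outside $B$, because the marginals of $\Pi$ are $\mu$. So we have a sequence $\mathbf P_j$ whose end laws tend to $\Pi$ and whose full occupation measures have a vague limit at most $\lambda$.

*Step 2: making room.* Choose a diffeomorphism $\Psi$ that is $C^1$-close to the identity on $B$, equals a homothety outside $B$, and satisfies $\Psi(\overline\Omega)\subset\Omega$. It is obtained by pushing slightly away from $K$ and then contracting very slightly. It changes the bound $\lambda$ on occupation measures by a factor close to $1$.

Apply $\Psi$ to the curves, replace the inner parts by fine inscribed polygons, and multiply $\mathbf P_j$ by a constant slightly less than $1$. We then have the following.

- The end laws are close to $\Pi$ for large $j$.
- All vertices lie in a fixed compact subset of $\Omega$, and all curves keep a fixed positive distance from $K$.
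- The occupation measures have a vague limit at most $(1-2\varepsilon)\lambda$, for some $\varepsilon>0$.

*Step 3: smoothing.* Apply a random motion $x\mapsto Ax+y$. Here $A\in SO(d)$ and $y\in\mathbb R^d$ are independent, with continuous densities supported very near the identity and $0$. Let $\chi$ be the density of $y$.

The new occupation density at $(x,v)$ is the integral of a fixed continuous kernel against the old occupation measure. This averaging preserves $\lambda$. So the densities converge uniformly on $2B\times S$ to a function at most $1-2\varepsilon$. Fix a large $j$ for which the density there is at most $1-\varepsilon$.

*Step 4: putting the vertices on a screen.* Only finitely many polygons $\gamma$ are now involved. Discard those $A$ for which some edge of some $A\gamma$ has $|v_d|<c$. For small $c>0$ this loses little mass.

Let $h>0$ be small. Translate each $A\gamma$ vertically by at most $h$, and lengthen each bounded edge by at most $h/c$ without changing its direction, so that all vertices have heights in $h\mathbb Z$. Replace the distribution of $y$ by $h\chi(y)\,dy_1\cdots dy_{d-1}$ on $\mathbb R^{d-1}\times h\mathbb Z$.

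For fixed $A$, an edge $\{p+tv:t\in I\}$ now contributes the spatial density
$$\sum_{t\in I:\ (x-p-tv)_d\in h\mathbb Z}\frac h{|v_d|}\,\chi(x-p-tv).$$
This is a Riemann sum of mesh at most $h/c$. As $h\to0$ it converges, uniformly in $x$ and $A$, to the former contribution of that edge. The direction $v$ has a bounded density, since $A$ does. So for small $h$ the occupation density is at most $1$ on $2B\times S$.

The vertices have an absolutely continuous distribution on the planes $x_d\in h\mathbb Z$, inside a compact subset of $\Omega$. Choose a screen $\Sigma\subset\Omega$ in these planes that contains all the vertices of all but a small mass of the curves. Discard the exceptional curves, and count every crossing of $\Sigma$ as a vertex.

Every edge has positive length in $2B$, so the distribution of edges is at most $m$. Averaging with the reversed measure gives a flow whose end law is close to $\Pi$.

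*Step 5: the body.* Proposition 5 gives a mirror system $E\subset\Omega$ and a set of rays that avoid $K$ and have end law close to $\Pi$. These rays have nearly full measure among those meeting $B$. Hence the plan of $K\cup E$ is close to $\Pi$.

Almost every trajectory has finitely many reflections, all transversal and away from the rims of the mirrors. So thickening each mirror to a very thin smooth body, diffeomorphic to a ball, changes the plan and the volume arbitrarily little.

For $d\ge3$, join the components in a tree by disjoint smooth arcs in $\Omega$. Almost every trajectory misses these arcs. Thin smooth tubes along them therefore also change the plan and the volume arbitrarily little. If $K$ is a disjoint union of balls, the result is a boundary connected sum of balls, hence a ball. ∎

## 7. Proof of Theorem B

Let $K=B_r$, and let $\mathbb E$ denote the average with respect to $\mu/M$. The chord of a line $\ell=(v,p)$ subtends the central angle $t=2\arccos(|p|/R)$. The distribution function of $t$ is $1-\cos^{d-1}(t/2)$, and its mean is $\bar t=\int_0^\pi\sin^{d-1}\varphi\,d\varphi$. Thus $\alpha_0=\kappa\bar t$. At a point $x\ne0$, write $v=v_r+v_t$ for the radial and tangential parts of a vector.

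### The lower bound

The seminorm $F=|v_t|/|x|$ measures angular length. Inequality (1) applies to it by approximation. Integrating along straight lines gives $\int_{B_R}\overline F=M\bar t$, and by scaling $\int_\Omega\overline F=(1-\kappa)M\bar t$. So the central angle $\Theta$ between the entry and exit points of a trajectory satisfies $\mathbb E\Theta\le(1-\kappa)\bar t$.

Let $v'$ and $t'$ belong to the outgoing line. The spherical triangle inequality gives
$$\pi-\alpha=\angle(-v,v')\le\frac{\pi-t}2+\Theta+\frac{\pi-t'}2 .$$
Hence $\mathbb E\alpha\ge\bar t-\mathbb E\Theta\ge\alpha_0$. The supporting line of $f$ at $\alpha_0$ has nonnegative slope, so $V_f(Q)\ge Mf(\alpha_0)$.

### A radial map

For $h=|x|\in(0,R]$, put
$$\rho^{d-1}=r^{d-1}+(1-\kappa)h^{d-1},\qquad \Phi(x)=\frac\rho h\,x,\qquad c=\Big(\frac h\rho\Big)^{d-1}\le1,\qquad j=(1-\kappa)\frac\rho h .$$
The map $\Phi$ sends $B_R\setminus\{0\}$ onto $B_R\setminus B_r$ and fixes $\partial B_R$. We have
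$$\rho'(h)=jc,\qquad \det D\Phi=j,\qquad (1-\kappa)D\Phi\,v=j\big((1-\kappa)c\,v_r+v_t\big).$$
For $0\le c'\le1$, the vector $c'v_r+v_t$ is a convex combination of $\pm v_r+v_t$. So every norm $G$ satisfies
$$\int_SG(c'v_r+v_t)\,dv\le\int_SG(v)\,dv.\tag{4}$$
Changing variables, we obtain for every metric $F$
$$(1-\kappa)\int_{B_R}\int_SF(\Phi x,D\Phi\,v)\,dv\,dx\le\int_{B_R\setminus B_r}\overline F .\tag{5}$$

### A plan with constant deflection

On $[0,2\alpha_0]$, let $t\mapsto t^*$ be the decreasing involution that preserves the distribution of $t$. Elsewhere put $t^*=t$. The density of $t$ is proportional to $\cos^{d-2}(t/2)\sin(t/2)$, which is nondecreasing on $[0,2\alpha_0]$ by hypothesis. The distribution function is thus convex there, which gives $t+t^*\ge2\alpha_0$. Therefore
$$\Theta:=\tfrac12(t+t^*)-\alpha_0\in[0,\pi].$$

Send $\ell$ to the following line $\ell'$. It lies in the plane through $0$ and $\ell$, passes around $0$ in the same sense, subtends the angle $t^*$, and exits at the angle $\Theta$ ahead of the entry point of $\ell$. This map is reversible and $O(d)$-equivariant, and it preserves the distribution of $t$. So it defines a plan $\Pi$. Every ray is deflected by exactly $\alpha_0$. By Theorem C, it remains to verify (1).

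Averaging $F$ over $O(d)$ preserves the right side of (1) and does not decrease the left side. So assume that $F$ is invariant. Then the distance between two points of $\partial B$ is a continuous function $D(\theta)$ of their central angle.

The function $D$ is concave on $[0,\pi]$. Indeed, take the boundary points with polar angles $-\theta_1/2$ and $\theta_2/2$ in the $(x_1,x_2)$-plane. Any path between them meets $\{x_2=0\}$. Cut it there, and double each piece by reflection in that hyperplane. This gives $D(\theta_1)+D(\theta_2)\le2D\big(\frac{\theta_1+\theta_2}2\big)$.

Put $Y=(1-\kappa)t$, so that $\mathbb EY=\mathbb E\Theta$. If $t>2\alpha_0$, then $\Theta-Y=\kappa(t-\bar t)$. If $t\le2\alpha_0$, then $t\le\bar t$ and $\Theta\le t/2\le Y$, because $\kappa\le\frac12$. Thus $\Theta\le Y$ when $Y\le\mathbb EY$, and $\Theta\ge Y$ otherwise. With $D'$ the right derivative, concavity gives
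$$D(\Theta)-D(Y)\le D'(Y)(\Theta-Y)\le D'(\mathbb EY)(\Theta-Y).$$
Hence $\mathbb ED(\Theta)\le\mathbb ED(Y)$.

Finally, write a chord in polar coordinates in its plane as $(h(s),\theta(s))$. The curve $\big(\rho(h(s)),(1-\kappa)\theta(s)\big)$ lies in $\overline\Omega$ and joins boundary points at the angle $Y$. Up to a rotation, its position is $\Phi(x)$ and its velocity is $j(cv_r+v_t)$. Integrating over all chords and using (4), we get
$$M\,\mathbb ED(Y)\le\int_{B_R}\int_SF(\Phi x,\,cv_r+v_t)\,j\,dv\,dx\le\int_\Omega\overline F .$$
This proves (1). ∎

## 8. Proof of Theorem A

Theorem B already gives a zero infimum for the mean resistance. However, it also shows that $\int\alpha\,d\mu\ge c_dr^{d-1}$ for every body containing a ball of radius $r$. So we divide the volume among $N$ small balls, and show that they can share the cost of hiding. Below, $C$ denotes constants that depend only on $d$, and $B=B_4$.

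**Step 1: the centres.** Let $N$ be large, and put
$$a=N^{-1/(d-1)},\qquad L_N=N^{(d-2)/(d-1)}\log N.$$
There are distinct points $x_1,\dots,x_N\in B_1$ such that every line passes within $3a$ of at most $\log N$ of them.

Indeed, choose the points independently and uniformly. It suffices to check $CN^2$ tubes of radius $4a$. Each tube contains a given point with probability at most $C/N$, so it contains at least $k$ points with probability at most $C^k/k!$. For $k=\lfloor\log N\rfloor+1$ we have $N^2C^k/k!\to0$.

Fix $0<b<a/2$ so small that the closed balls $B_b(x_i)$ are disjoint.

**Step 2: bending the lines away from one centre.** Take the centre to be $0$. For $(x,v)\in\mathbb R^d\times S$ put
$$s=x\cdot v,\qquad p=x-sv,\qquad q=|p|^2 .$$
Fix a smooth even function $\omega$ that equals $1$ on $[0,1]$, is nonincreasing on $[1,2]$, and vanishes on $[2,\infty)$. Put $n(z)=-\omega(z/b^2)$ for $z\ge0$. Define $g_0(q,s)$ by
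$$\partial_s^2g_0=2n'(q+s^2),\qquad g_0(q,0)=-n(q),\qquad \partial_sg_0(q,0)=0 .$$
Then $g_0$ is smooth and even in $s$, vanishes for $q\ge2b^2$, and satisfies $s\,\partial_sg_0-g_0=n(q+s^2)$. For $|s|\ge2b$ it equals $\beta(q)|s|$, where
$$0\le\beta(q)=\int_0^\infty2n'(q+u^2)\,du\le C/b .$$

Put $g=\omega(s)g_0$, and replace each line $p+sv$ by the curve $p+sv+\varepsilon g(q,s)p$. Only points with $|x|<3$ move. The velocity is $v+\varepsilon g_sp$, and its length is $1+O(\varepsilon^2)$. For small $\varepsilon$ the induced map of phase space is a diffeomorphism. So the new curves have occupation density $1+\varepsilon w+O(\varepsilon^2)$, uniformly, where
$$w=-\operatorname{div}_x(gp)-\operatorname{div}_S(g_sp).$$

Write $\mathcal D=(d-1)+2q\,\partial_q$. For any function $\phi(q,s)$,
$$\operatorname{div}_x(\phi p)=\mathcal D\phi,\qquad \operatorname{div}_S(\phi p)=q\phi_s-s\,\mathcal D\phi .$$
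The second identity follows from $\nabla_Ss=p$, $\nabla_Sq=-2sp$ and $\Delta_Ss=-(d-1)s$. Therefore $w=\mathcal D(sg_s-g)-qg_{ss}$, and substitution gives
$$w=(d-1)\,n(|x|^2)+w_1 .\tag{6}$$
Here $w_1$ is even in $v$, is supported in $1\le|s|\le2$, and for $s>0$ equals
$$w_1=\operatorname{div}_S\big(s|\omega'|\beta\,p\big)+q|\omega'|\beta .$$
The first term in (6) is nonpositive, and it frees space in $B_b$. The second term is the cost.

**Step 3: the total cost.** We claim that for every $x$ and every norm $G$, with $\overline G=\int_SG$,
$$\sum_i\int_SG(v)\,w_1(x-x_i,v)\,dv\le C\,b^{d-1}L_N\,\overline G .\tag{7}$$

By approximation, assume that $G$ is smooth away from $0$. First take one centre at $0$, and put $e=x/|x|$. Integrate by parts, and use $G=\nabla G\cdot v$ and $qv-sp=|x|^2(v-(v\cdot e)e)$. This gives
$$\int_SGw_1\,dv=2|x|^2\int_{s>0}|\omega'|\beta\ \nabla G(v)\cdot\big(v-(v\cdot e)e\big)\,dv .$$

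Write $v=e\cos\psi+z\sin\psi$ with $z\in S\cap e^\perp$, and let $\Gamma(e,\psi)$ be the average of $\nabla G(v)\cdot z$ over $z$. This is the derivative at $u=\tan\psi$ of the even convex function $u\mapsto\operatorname{avg}_zG(e+uz)$. So $\Gamma$ is nonnegative and nondecreasing in $\psi$.

On the support of the integrand, $1\le|x|\le3$ and $\psi\le2b\le a$. Since $\beta\le C/b$ and $\sin\psi\le2b$, we obtain
$$\int_SGw_1\,dv\le C\,b^{d-1}\,\Gamma(e,a).\tag{8}$$

Next, $\nabla G\cdot z=\cos\psi\,\partial_\psi G+\sin\psi\,G$, and $\max_SG\le C\overline G$. On $S$, the Euclidean Laplacian $\Delta G=\Delta_SG+(d-1)G$ is nonnegative and has integral $(d-1)\overline G$. The divergence theorem on the cap of angular radius $a$ about $e$ therefore gives
$$\Gamma(e,a)\le Ca^{2-d}\int_{\operatorname{cap}(e,a)}\Delta G\,dv+Ca\,\overline G .$$

Apply this with $e_i=(x-x_i)/|x-x_i|$, for those $i$ with $1\le|x-x_i|\le3$. If $v\in\operatorname{cap}(e_i,a)$, then $x_i$ is within $3a$ of the line $x+\mathbb Rv$. So the caps cover each point at most $\log N$ times, and
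$$\sum_i\Gamma(e_i,a)\le C\big(a^{2-d}\log N+Na\big)\overline G\le CL_N\overline G .$$
Together with (8), this proves (7).

**Step 4: inserting the balls.** Let $\tau>0$ be small, and take $\varepsilon=N\tau/(d-1)$. Let $\gamma_{i,\ell}$ be the chord of $\ell$ in $B$, bent away from $x_i$ as in Step 2. Its endpoints are unchanged. Put $U=\bigcup_iB_b(x_i)$.

By (6) and (7), every measurable field of norms $G(x,\cdot)$ with integrable $\overline G$ satisfies
$$\frac1N\sum_i\int\operatorname{length}_G(\gamma_{i,\ell})\,d\mu\le\int_B(1+\zeta-\tau\mathbf 1_U)\,\overline G\,dx,\qquad \zeta=C\tau b^{d-1}L_N .\tag{9}$$
The error $O(\tau^2)$ in the occupation density does not depend on $G$. We have absorbed it into $\zeta$ by taking $\tau$ small, after fixing $N$ and $b$. We also take $\tau$ so small that $\zeta\le1$. Put
$$\kappa=\frac\tau{1+\zeta},\qquad r=b\,\kappa^{1/(d-1)},\qquad K=\bigcup_iB_r(x_i).$$
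Then $1+\zeta-\tau\mathbf 1_U=(1+\zeta)(1-\kappa\mathbf 1_U)$ and $\zeta\le CL_Nr^{d-1}$.

Let $\Phi$ be the radial map of Section 7, with radii $r$ and $b$, in each $B_b(x_i)\setminus\{x_i\}$, and the identity elsewhere. Given a metric $F$ on $\overline\Omega$, put $G(x,v)=F(\Phi x,D\Phi\,v)$.

Almost every $\gamma_{i,\ell}$ misses the centres and has zero length on $\partial U$. Then $\Phi\circ\gamma_{i,\ell}$ is a Lipschitz curve in $\overline\Omega$ with the same endpoints, and its $F$-length is the $G$-length of $\gamma_{i,\ell}$. So (9) and (5) give
$$\int d_F\big(\xi^-(\ell),\xi^+(\ell)\big)\,d\mu\le(1+\zeta)\int_\Omega\overline F .$$

Let $\Pi_\emptyset$ be the identity plan and $\Pi_B$ the plan of the mirror ball $B$. Under $\Pi_B$ the entry and exit points coincide, so it contributes nothing to the left side of (1). Hence
$$\Pi=\frac{\Pi_\emptyset+\zeta\,\Pi_B}{1+\zeta}$$
satisfies (1).

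**Step 5: conclusion.** Theorem C gives bodies $K\subset Q_n\subset B_4$, diffeomorphic to a ball if $d\ge3$, such that for every $\delta>0$
$$\limsup_n\ \mu\{\ell:\operatorname{dist}(T_{Q_n}\ell,\ell)\ge\delta\}\le C\zeta .$$
Rescale $Q_n$ to volume $1$. The factor is at most $|K|^{-1/d}$, so the rescaled bodies lie in a ball $B_R$ that does not depend on $n$. The measure $\mu$ scales with exponent $d-1$. For the rescaled bodies the upper limit is therefore, for every $\delta>0$, at most
$$\frac{C\zeta}{|K|^{(d-1)/d}}\le\frac{CL_N\,r^{d-1}}{(Nr^d)^{(d-1)/d}}=C\,N^{-\frac1{d(d-1)}}\log N .$$
This tends to zero as $N\to\infty$, which proves the first assertion.

For a body as in that assertion,
$$V_f(Q)\le\varepsilon\sup f+CR^{d-1}\sup_{\alpha\le2\delta}f(\alpha).$$
Letting $\delta\to0$ and then $\varepsilon\to0$ proves the second assertion. ∎
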